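\documentclass[draftcls,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\snr}{{\sf SNR}}
\newcommand{\Pout}{P_{\rm out}(\snr,R)}
\newcommand{\eqdef}{\stackrel{\Delta}{=}}
\newcommand{\sv}{{\boldsymbol s}}
\newcommand{\uv}{{\boldsymbol u}}
\newcommand{\vv}{{\boldsymbol v}}
\newcommand{\xv}{{\boldsymbol x}}
\newcommand{\yv}{{\boldsymbol y}}
\newcommand{\zv}{{\boldsymbol z}}
\newcommand{\Hm}{{\boldsymbol H}}
\newcommand{\Mm}{{\boldsymbol M}}
\newcommand{\Xm}{{\boldsymbol X}}
\newcommand{\Ym}{{\boldsymbol Y}}
\newcommand{\Zm}{{\boldsymbol Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
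\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\nT}{n_{\rm T}}
\newcommand{\nR}{n_{\rm R}}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Overlapping Rotations and the Rate-Diversity-Complexity
Tradeoff in Block-Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the largest diversity reliability exponent that coded modulation with rotations of dimension $N$ can attain in a Nakagami-$m$ channel with $B$ fading blocks. When the rotations act on a fixed partition of the blocks, the exponent at code rate $r$ is known to follow a modified Singleton bound, which is within $mN$ of $mB(1-r)$. We show that rotations acting on overlapping sets of blocks attain $m$ times the least integer $t$ such that $\binom{t}{N}>(1-r)\binom{B}{N}$. This exceeds $mB(1-r)^{1/N}$, and requires the same demodulation effort. No precoder, linear or not, that spreads a symbol over at most $N$ blocks on average does better. The result holds at every rate. For $r<1$ the upper and lower bounds on the error probability differ by a factor that depends on neither the signal-to-noise ratio nor the code length. We also find the optimal exponent of fixed codes in multiple-antenna Rayleigh channels.
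\end{abstract}

\begin{IEEEkeywords}
Block-fading channels, diversity, outage probability, Reed-Solomon codes, rotated constellations, Singleton bound.
\end{IEEEkeywords}

\newpage
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

In a channel with $B$ fading blocks per codeword, the diversity of coded modulation over a constellation of $2^M$ points is limited by the Singleton bound \cite{knopp,malkamaki,gc06,nguyen}. Rotating $N$ constellation symbols together \cite{boutros_viterbo} relaxes this limit, at the price of a demodulator that examines $2^{MN}$ candidates. Guill\'en i F\`abregas and Caire \cite{gc08} divided the blocks into $B/N$ disjoint groups, each with its own rotation. They proved that, in Nakagami-$m$ fading and at $R$ bits per channel use, the optimal exponent of this architecture is
\begin{equation}
mN\left(1+\left\lfloor\frac{B}{N}\left(1-\frac{R}{M}\right)\right\rfloor\right),
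\label{eq:old}
\end{equation}
provided that the argument of the floor is not an integer. The multiple-antenna form of this modified Singleton bound is due to Gresset, Brunel and Boutros \cite{gresset}. Later work has carried the construction over to mismatched channel knowledge at the transmitter \cite{kim}, optimized precoders for outage probability \cite{duyck_precoding}, and used the same formula with an average rotation dimension \cite{psomas}. To our knowledge, \eqref{eq:old} has remained the best known tradeoff for rotations of dimension $N$.

The limitation in \eqref{eq:old} comes largely from keeping the groups fixed. Take $B=4$ and $N=2$, for which \eqref{eq:old} equals $2m$ at all code rates above $1/2$. With three symbols per block, one rotated vector can be sent on each of the six pairs of blocks. A single parity check on the six vectors forces distinct codewords to differ on two pairs, and hence in three blocks. This gives the exponent $3m$ at code rate $5/6$, with the same demodulator.

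In this work, we find the exact limit of such improvements. We give the optimal exponent over all precoders that spread a symbol over at most $N$ blocks on average, and attain it with rotations of dimension $N$. Our bounds are uniform in the code length. They hold at all rates and for every arrangement of the rotations, so they also cover the rates excluded in \cite{gc08}. We then treat multiple antennas.

Several ingredients come from elsewhere. A rotated vector is lost only when all its components are erased; this is the principle behind the rotated constellations of DVB-T2 \cite{nour}. Maximum distance-separable (MDS) codes were used in block fading in \cite{knopp}. They were placed on the edges of a complete graph in \cite{yohananov}, for a storage model in which an edge is lost with either of its endpoints. Duyck {\em et al.} \cite{duyck_mimo} obtained full diversity in a single multiple-antenna fading block by drawing a new precoding matrix at each channel use, and we use their idea in Section \ref{sec:mimo}.

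%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{System Model}

The channel is that of \cite{gc08}, namely
\begin{equation}
\yv_b=\sqrt{\snr}\,h_b\,\xv_b+\zv_b,\qquad b=1,\dotsc,B,
\end{equation}
where $\xv_b\in\CC^L$ is row $b$ of the transmitted matrix $\Xm\in\CC^{B\times L}$ and the noise samples are i.i.d. $\Nc_\CC(0,1)$. The coefficients $h_b$ are i.i.d., have Nakagami-$m$ magnitude with $m>0$, and are known to the receiver only. The instantaneous signal-to-noise ratios $u_b\eqdef\snr|h_b|^2$ thus have density
\begin{equation}
p(u)=\mu\,\snr^{-m}\,u^{m-1}e^{-mu/\snr},\qquad \mu\eqdef\frac{m^m}{\Gamma(m)}.
\label{eq:density}
\end{equation}
We fix a constellation $\Sc\subset\CC$ with $2^M$ points and unit average energy, an integer $1\le N\le B$, and a rate $0<R\le M$. The code rate is $r\eqdef R/M$.

A {\em scheme} of length $L$ consists of a code $\Cc\subseteq\Sc^{BL}$ with $|\Cc|\ge2^{RBL}$ and a precoder, which is an arbitrary map $\Phi:\Sc^{BL}\to\CC^{B\times L}$. The transmitter sends $\Xm=\Phi(\sv)$, with $\sv$ uniform on $\Cc$, subject to $\EE\|\Xm\|^2\le BL$. As in \cite{gc08}, there is one constellation symbol per channel symbol, and all our optimality statements are made under this convention. We write $P_e(\snr)$ for the word error probability. The {\em block diversity} is the least number of rows in which the images of two distinct codewords differ.

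\begin{definition}
Let $\Vc_i$ be the set of blocks $b$ such that row $b$ of $\Phi$ depends on its $i$-th argument. The {\em spread} of the scheme is $\frac{1}{BL}\sum_{i=1}^{BL}|\Vc_i|$.
\end{definition}

The spread is at most $N$ whenever each transmitted symbol is a function of at most $N$ constellation symbols. This includes rotations of dimension $N$, banded and other sparse matrices with $N$ nonzero entries per row, and nonlinear $N$-dimensional mappings. Let
\begin{equation}
\phi_t\eqdef\binom{t}{N}\Big/\binom{B}{N},\qquad
\delta^\star(r)\eqdef\min\{t\in\{0,\dotsc,B\}:\phi_t>1-r\}.
\end{equation}
Here $\phi_t$ is the probability that a uniformly chosen set of $t$ blocks contains $N$ given blocks.

\begin{proposition}
\label{prop:count}
Consider a scheme of spread at most $N$. For every $t\in\{0,\dotsc,B\}$ there is a set $\Tc$ of $t$ blocks such that $\Vc_i\subseteq\Tc$ for at least $\phi_tBL$ indices $i$. Consequently, the block diversity is at most $\delta^\star(r)$.
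\end{proposition}
\begin{IEEEproof}
The first claim is trivial for $t=B$, so let $t<B$ and choose $\Tc$ uniformly. It contains a given set of size $a$ with probability $f(a)=\binom{B-a}{B-t}/\binom{B}{t}$. The differences
\begin{equation}
f(a)-f(a+1)=\binom{B-a-1}{B-t-1}\Big/\binom{B}{t},\qquad 0\le a<B,
\label{eq:differences}
\end{equation}
are nonnegative and nonincreasing in $a$. The piecewise linear interpolation of $f$ is therefore nonincreasing and convex. By Jensen's inequality, the expected fraction of indices with $\Vc_i\subseteq\Tc$ is at least $f(N)=\phi_t$, and some $\Tc$ does at least as well. For $t=\delta^\star(r)$, the rows outside this $\Tc$ are a function of at most $(1-\phi_t)BL<rBL$ symbols. Two codewords must then agree on these rows.
\end{IEEEproof}

We will meet this bound by rotations arranged as follows.

\begin{definition}
A {\em grouping} is a list $\Gc=(\Ac_1,\dotsc,\Ac_n)$ of sets of $N$ blocks, with repetitions allowed, such that every block lies in the same number $g=nN/B$ of sets. A scheme {\em based on} $\Gc$ has length $L=g\ell$ for some integer $\ell$. It splits the codeword into $n\ell$ vectors of $\Sc^N$ and assigns $\ell$ of them to each $\Ac_j$. Each vector is multiplied by a unitary matrix, and one component of the result is sent in each block of $\Ac_j$.
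\end{definition}

These schemes have spread at most $N$. The rotated vectors occupy disjoint positions of $\Xm$, so the demodulator computes $2^{MN}$ metrics per vector whatever the grouping. Our constructions use a single full-diversity rotation $\Mm$, that is, a unitary matrix for which $\Mm(\sv-\sv')$ has no zero component when $\sv\ne\sv'\in\Sc^N$ \cite{boutros_viterbo}. Since $\Sc$ is finite, almost every unitary matrix has this property.

For a set of blocks $\Tc$, let $\nu(\Tc)\eqdef|\{j:\Ac_j\subseteq\Tc\}|$, and define
\begin{equation}
\delta_\Gc(r)\eqdef\min\{|\Tc|:\nu(\Tc)>(1-r)n\}.
\label{eq:deltaG}
\end{equation}
The {\em fixed partition} of \cite{gc08} is the case $g=1$. There the largest $\nu(\Tc)$ with $|\Tc|=t$ is $\lfloor t/N\rfloor$, so that $m\delta_\Gc(r)$ equals \eqref{eq:old}. The {\em complete grouping} lists each of the $\binom{B}{N}$ sets once. It has $\nu(\Tc)=n\phi_{|\Tc|}$, and hence $\delta_\Gc(r)=\delta^\star(r)$.

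%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Outage Probability}

Given $\uv=(u_1,\dotsc,u_B)$, let $I_j(\uv)$ be the mutual information, in bits, between a uniform vector of $\Sc^N$ and the output obtained by rotating it with $\Mm$ and sending it on $\Ac_j$. The mutual information per channel use and the outage probability of the grouping are
\begin{equation}
I(\uv)=\frac{1}{nN}\sum_{j=1}^nI_j(\uv),\qquad \Pout\eqdef\Pr(I(\uv)\le R).
\end{equation}
If the blocks in $\Tc$ are erased and the others are noiseless, then $I=M(1-\nu(\Tc)/n)$. This explains \eqref{eq:deltaG}, except at the rates where $\delta_\Gc$ jumps. At such a rate, $\delta_\Gc(r)-1$ erasures can leave exactly $R$ bits. Outage is then decided by comparing two small quantities: the information that still passes through the weak blocks, and the information lost in the strong ones. The latter decays exponentially with the instantaneous signal-to-noise ratio, and as a result not even a logarithmic factor appears.

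\begin{proposition}
\label{prop:outage}
For every grouping $\Gc$, every full-diversity rotation and every $0<r<1$, the limit
\begin{equation}
\lim_{\snr\to\infty}\snr^{m\delta_\Gc(r)}\,\Pout
\end{equation}
exists, and is positive and finite.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:outage}, where the limit is given in \eqref{eq:limit}.
\end{IEEEproof}

For $N=1$, a lower bound of this order was obtained by Nguyen, Guill\'en i F\`abregas and Rasmussen \cite{nguyen}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Optimal Reliability}

The {\em optimal diversity reliability exponent} of a class of schemes is
\begin{equation}
d^\star\eqdef\sup\,\liminf_{\snr\to\infty}-\frac{\log P_e(\snr)}{\log\snr},
\end{equation}
where the supremum is over all choices of a scheme in the class for each $\snr$. In particular, the length may grow with $\snr$ in any manner. Below, $c$ and $C$ denote positive constants that may depend on $B,N,m,r,\Sc,\Mm$ and $\Gc$, but not on $L$ or $\snr$. We start with the converse.

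\begin{proposition}
\label{prop:converse}
Let $0<r\le1$ and $\snr\ge1$. For any length and any decoder, a scheme of spread at most $N$ satisfies $P_e(\snr)\ge c\,\snr^{-m\delta^\star(r)}$, and a scheme based on $\Gc$ satisfies $P_e(\snr)\ge c\,\snr^{-m\delta_\Gc(r)}$.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:converse}.
\end{IEEEproof}

For achievability, put
\begin{equation}
q\eqdef2^{MN},\qquad \rho\eqdef\lfloor(1-r)n\rfloor,
\label{eq:qrho}
\end{equation}
and take any $\ell\ge1$ with $Q\eqdef q^\ell\ge n$. Encode with a (possibly extended) Reed-Solomon code of length $n$ and dimension $n-\rho$ over $\FF_Q$. Map coordinate $j$ to $\ell$ vectors by a bijection $\pi_j:\FF_Q\to(\Sc^N)^\ell$, called its {\em labeling}, rotate these vectors with $\Mm$, and send them on $\Ac_j$. The rate is $M(n-\rho)/n\ge R$. Each coordinate of a uniform codeword is uniform on $\FF_Q$, so the power constraint is met.

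\begin{proposition}
\label{prop:achievability}
For every grouping $\Gc$ and every $0<r\le1$, this scheme has the following properties.
\begin{enumerate}
\item[(a)] With arbitrary labelings, hard detection of the individual vectors followed by one Reed-Solomon erasure decoding gives $P_e(\snr)\le CL\,\snr^{-m\delta_\Gc(r)}$.
\item[(b)] If $\rho\ge1$, there are labelings for which maximum-likelihood (ML) decoding gives
\begin{equation}
P_e(\snr)\le C\,\snr^{-m\delta_\Gc(r)}\qquad\text{for all }\snr>0.
\end{equation}
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:achievability}.
\end{IEEEproof}

Part (a) rests on the usual argument for MDS codes of fixed length \cite{knopp}. Part (b) needs more at the jumps of $\delta_\Gc$, where the i.i.d. random coding bound of \cite{gc06,gc08} yields only the lower of the two adjacent exponents. We keep the union-Bhattacharyya analysis of those papers, but apply it to an MDS code with random labelings. Randomizing the inner maps of an MDS code is an idea from concatenated coding \cite{thommesen}.

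Combining the two propositions gives our main result.

\begin{theorem}
\label{th:main}
Let $m>0$, $1\le N\le B$ and $0<R\le M$.
\begin{enumerate}
\item[(i)] The optimal diversity reliability exponent of schemes of spread at most $N$ is
\begin{equation}
d^\star=m\,\min\left\{t:\binom{t}{N}>\left(1-\frac{R}{M}\right)\binom{B}{N}\right\}.
\label{eq:main}
\end{equation}
It is attained at a fixed length with rotations of dimension $N$.
\item[(ii)] The optimal exponent of schemes based on $\Gc$ is $d^\star=m\delta_\Gc(R/M)$. In particular, for the fixed partition it equals \eqref{eq:old} at every rate.
\item[(iii)] Let $R<M$. In either class, there is an integer $L_0$ such that the infimum $P_e^\star(\snr,L)$ of the error probability at length $L$ satisfies
\begin{equation}
c\,\snr^{-d^\star}\le P_e^\star(\snr,L)\le C\,\snr^{-d^\star}
\end{equation}
for all $\snr\ge1$ and all multiples $L$ of $L_0$.
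\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Proposition \ref{prop:converse} gives all the lower bounds on the error probability. Proposition \ref{prop:achievability}(a), with $\ell$ fixed, completes (ii). Applied to the complete grouping, it completes (i). For (iii), repeat the list $\Gc$ until $(1-r)n\ge1$. This leaves $\delta_\Gc$ unchanged, and a scheme based on the repeated list is also based on $\Gc$. Now use Proposition \ref{prop:achievability}(b), with $L_0=g\lceil\log_qn\rceil$ computed for the repeated list.
\end{IEEEproof}

Since the fixed partition belongs to the class in (i), \eqref{eq:main} is never smaller than \eqref{eq:old}. To see the size of the gain, note that $((t-N+1)/B)^N\le\phi_t\le(t/B)^N$ for $t\ge N-1$. Using this at $t=\delta^\star(r)$ and $t=\delta^\star(r)-1$ gives
\begin{equation}
B(1-r)^{1/N}<\delta^\star(r)\le B(1-r)^{1/N}+N.
\end{equation}
For fixed $N$ and large $B$, the optimal schemes therefore collect a fraction $(1-r)^{1/N}$ of the full diversity $mB$. The fixed partition collects a fraction $1-r$, the same as with no rotation at all. Table \ref{tab:values} shows that the difference is already large for moderate $B$.

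\begin{table}[htbp]
\centering
\caption{Exponents divided by $m$: fixed partition \eqref{eq:old} $\to$ optimum \eqref{eq:main}.}
\label{tab:values}
\begin{tabular}{cc|ccccc}
$B$&$N$&$r=1/2$&$r=2/3$&$r=3/4$&$r=5/6$&$r=9/10$\\\hline
8&2&$6\to6$&$4\to5$&$4\to5$&$2\to4$&$2\to3$\\
8&4&$8\to8$&$4\to7$&$4\to7$&$4\to6$&$4\to6$\\
32&2&$18\to23$&$12\to19$&$10\to17$&$6\to14$&$4\to11$\\
32&4&$20\to28$&$12\to25$&$12\to24$&$8\to22$&$4\to19$
\end{tabular}
\end{table}

One can also compare rates at a given diversity. When $N$ divides $B$, the largest code rate with exponent at least $m(t+1)$ rises from $1-\frac{N}{B}\lfloor t/N\rfloor$ to $1-\phi_t$. The increase is strict whenever $2\le N\le t\le B-2$. Indeed, for the fixed partition, $\frac{N}{B}\lfloor t/N\rfloor$ and $\phi_t$ are the maximum and the mean of $\nu(\Tc)/n$ over sets of size $t$, and this function is not constant: if $\Tc$ fills the groups one after another, some group lacks at least two blocks, and moving an element of $\Tc$ there from a full group lowers $\nu(\Tc)$. For $t=B-1$ both rates equal $N/B$. Thus the condition $r\le N/B$ for full diversity cannot be relaxed by any precoder of spread $N$.

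The complete grouping uses a multiple of $\binom{B-1}{N-1}$ symbols per block. This is small for $N=2$; with $16$-QAM and $B\le23$, the length $L=B-1$ is enough. For larger $N$, a small loss in rate permits much shorter codes.

\begin{proposition}
\label{prop:short}
Let $N$ divide $B$ and $0<\epsilon<1$. There is a grouping $\Gc$ made of $g=\lceil N/(2\epsilon^2)\rceil$ partitions of the blocks such that $\delta_\Gc(r)\ge\delta^\star(r+\epsilon)$ for all $0<r\le1-\epsilon$.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:short}.
\end{IEEEproof}

The resulting modulator is that of \cite{gc08}, except that it cycles through $g$ partitions. Their number does not depend on $B$, and the length $g\lceil\log_q(gB/N)\rceil$ required by the Reed-Solomon code grows only logarithmically with $B$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Multiple Antennas}
\label{sec:mimo}

Consider now the channel $\Ym_b=\sqrt{\snr/\nT}\,\Hm_b\Xm_b+\Zm_b$, $b=1,\dotsc,B$, where $\Xm_b\in\CC^{\nT\times L}$. The matrices $\Hm_b\in\CC^{\nR\times\nT}$ are known to the receiver, and all fading and noise entries are i.i.d. $\Nc_\CC(0,1)$. In a scheme of {\em span} $N$, the $BL$ transmitted columns are partitioned into sets of $N$ columns. Each set is the image of its own $N\nT$ constellation symbols under a unitary matrix, which may vary from set to set. The demodulator then examines $2^{MN\nT}$ candidates per set. The code has at least $2^{rM\nT BL}$ words.

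In this section the scheme does not vary with $\snr$. By the rank criterion \cite{tarokh,shehadeh}, its exponent under ML decoding is $\nR$ times the minimum of $\sum_b{\rm rank}(\Xm_b-\Xm_b')$ over pairs of distinct codewords.

\begin{theorem}
\label{th:mimo}
Let $1\le N\le B$ and $0<r<1$, and put $t=\delta^\star(r)-1$, so that $\phi_t\le1-r<\phi_{t+1}$. The largest exponent of a fixed scheme of span $N$ is
\begin{equation}
\begin{cases}
\nR\nT(t+1)&\text{if }\phi_t<1-r,\\
\nR(\nT t+1)&\text{if }\phi_t=1-r.
\end{cases}
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:mimo}.
\end{IEEEproof}

For $\nT>1$, the value at a jump lies strictly between the two one-sided limits. The case $B=N=1$ corresponds to the full-diversity result of \cite{duyck_mimo}. For the time-invariant precoders of the same size in \cite{gresset}, the modified Singleton bound is $\nR N(1+\lfloor B\nT(1-r)/N\rfloor)$. With $\nT=\nR=N=2$ and $B=4$ it equals $8$ at $r=3/4$ and $12$ at $r=1/2$, while Theorem \ref{th:mimo} gives $12$ and $14$.

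%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}

We have characterized the tradeoff between rate, diversity and precoder spread in Nakagami-$m$ block-fading channels. Rotations on overlapping sets of blocks, combined with a Reed-Solomon code, are optimal. For large $B$ they raise the attainable fraction of the full diversity from $1-r$ to $(1-r)^{1/N}$ without enlarging the demodulator. With a single antenna and $r<1$, the best error probability is determined up to a constant factor, uniformly in the length and also at the jumps of the tradeoff. We have not optimized this constant, and the multiple-antenna result is proved for fixed codes only.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\newpage
\appendices
\section{Notation and Preliminaries}
\label{app:notation}

Fix $\Gc$, $\Mm$ and $r$. Write $\delta=\delta_\Gc(r)$, and let $q$ and $\rho$ be as in \eqref{eq:qrho}. Note that $1\le\delta\le B$ and $\rho\le n-1$. The ordered components of $\uv\in(0,\infty)^B$ are $u_{(1)}\le\dotsb\le u_{(B)}$, and $\ind\{\cdot\}$ is the indicator function. Full diversity means that
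\[
\kappa\eqdef\frac14\min_{\sv\ne\sv'}\min_i\big|[\Mm(\sv-\sv')]_i\big|^2>0.
\]
Indexing the components of a vector sent on $\Ac_j$ by their blocks, define
\begin{equation}
\beta_j(\uv)\eqdef\frac1q\sum_{\sv,\sv'\in\Sc^N}
\exp\Big(-\frac14\sum_{b\in\Ac_j}u_b\big|[\Mm(\sv-\sv')]_b\big|^2\Big).
\end{equation}
Each summand is the Bhattacharyya coefficient of two inputs, and bounds their pairwise error probability. Separating the terms with $\sv=\sv'$ gives
\begin{equation}
1\le\beta_j\le1+(q-1)\exp\Big(-\kappa\max_{b\in\Ac_j}u_b\Big).
\label{eq:beta}
\end{equation}
We will use the functions
\begin{equation}
\xi(\uv)\eqdef\tfrac12\big(1-e^{-\kappa u_{(1)}}\big),\qquad
\omega(\uv)\eqdef nq\,e^{-\kappa u_{(\delta)}},\qquad
\psi(\uv)\eqdef\min\Big\{1,\frac{\omega(\uv)}{\xi(\uv)}\Big\}.
\end{equation}

\begin{lemma}
\label{lemma:split}
For every $\uv$ there is a set $\Fc\subset\{1,\dotsc,n\}$ of size $\rho$ such that each $\Ac_j$ with $j\notin\Fc$ contains a block with $u_b\ge u_{(\delta)}$. Moreover, $\prod_{j\notin\Fc}\beta_j\le e^{\omega}$ and, if $\rho\ge1$, $\prod_{j\in\Fc}\beta_j\le q^\rho e^{-\xi}$.
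\end{lemma}
\begin{IEEEproof}
Let $\Tc$ consist of the $\delta-1$ weakest blocks. By \eqref{eq:deltaG}, $\nu(\Tc)\le\rho$. Take any $\Fc$ of size $\rho$ that contains all $j$ with $\Ac_j\subseteq\Tc$. This proves the first claim. For $j\notin\Fc$, \eqref{eq:beta} then gives $\beta_j\le1+\omega/n\le e^{\omega/n}$. For every $j$, it gives $\beta_j\le q-2(q-1)\xi\le q(1-\xi)\le qe^{-\xi}$, because $q\ge2$.
\end{IEEEproof}

For a set $\Uc$ of $\delta$ blocks and $\vv\in(0,\infty)^\Uc$, let $\hat\vv\in(0,\infty)^B$ agree with $\vv$ on $\Uc$ and equal $\max_{b\in\Uc}v_b$ elsewhere. For a function $f\ge0$, define
\begin{equation}
J(f)\eqdef\mu^\delta\sum_{|\Uc|=\delta}\int_{(0,\infty)^\Uc}f(\hat\vv)\prod_{b\in\Uc}v_b^{m-1}\,d\vv.
\end{equation}
This functional does not involve $\snr$.

\begin{lemma}
\label{lemma:integral}
If $f\ge0$ is nonincreasing in each coordinate, then $\EE f(\uv)\le J(f)\,\snr^{-m\delta}$ for all $\snr>0$. Furthermore, $J(\omega)$ and $J(\psi)$ are finite.
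\end{lemma}
\begin{IEEEproof}
If $\Uc$ is the set of the $\delta$ weakest blocks and $\vv$ is the restriction of $\uv$ to $\Uc$, then $f(\uv)\le f(\hat\vv)$. Bound this by the sum over all $\Uc$, and use $p(v)\le\mu\,\snr^{-m}v^{m-1}$ from \eqref{eq:density}. This proves the first claim.

Next, $\hat v_{(\delta)}=\max_bv_b\ge\frac1\delta\sum_bv_b$. Hence $\omega(\hat\vv)\le nq\prod_{b\in\Uc}e^{-\kappa v_b/\delta}$ and $J(\omega)<\infty$. Let $\theta=\min\{1,m/2\}$. Using $\min\{1,x\}\le x^\theta$ and $(1-e^{-x})^{-1}\le1+1/x$, we obtain
\[
\psi(\hat\vv)\le(2nq)^\theta\prod_{b\in\Uc}\Big(1+\frac{1}{\kappa v_b}\Big)^{\theta}e^{-\theta\kappa v_b/\delta}.
\]
Since $0<\theta<m$, each factor is integrable against $v_b^{m-1}$ on $(0,\infty)$.
\end{IEEEproof}

A receiver can simulate a smaller $u_b$ by scaling $\yv_b$ and adding noise. Therefore $I(\uv)$ is nondecreasing in each coordinate, and the conditional ML error probability of any scheme is nonincreasing in each coordinate.

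%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Proposition \ref{prop:outage}}
\label{app:outage}

Repeating the list $\Gc$ changes neither $I$ nor $\delta$, so we may assume $\rho\ge1$. Mutual information is at least the cutoff rate for the same input distribution \cite[Sec. 5.6]{gallager}, which here reads $I_j\ge\log_2(q/\beta_j)$. Thus $I(\uv)\le R$ implies $\prod_j\beta_j\ge q^{(1-r)n}\ge q^\rho$. By Lemma \ref{lemma:split}, this forces $\omega\ge\xi$. We conclude that
\begin{equation}
\ind\{I(\uv)\le R\}\le\psi(\uv).
\label{eq:dominate}
\end{equation}
Splitting according to the set $\Uc$ of the $\delta$ weakest blocks, which is almost surely unique,
\[
\snr^{m\delta}\Pout=\mu^\delta\sum_{|\Uc|=\delta}\int P_{\Uc}(\vv)\prod_{b\in\Uc}v_b^{m-1}e^{-mv_b/\snr}\,d\vv.
\]
Here $P_\Uc(\vv)$ is the probability, given that $\uv$ equals $\vv$ on $\Uc$, that all other components exceed $\max_bv_b$ and that $I(\uv)\le R$. By monotonicity and \eqref{eq:dominate}, $P_\Uc(\vv)\le\psi(\hat\vv)$.

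Let $I_\Uc(\vv)$ be the monotone limit of $I$ as the components outside $\Uc$ tend to infinity. If $I_\Uc(\vv)\le R$, then $I\le R$ for all values of these components. Otherwise $I>R$ once they are all large. As $u_b=\snr|h_b|^2\to\infty$ almost surely, it follows that $P_\Uc(\vv)\to\ind\{I_\Uc(\vv)\le R\}$. Since $J(\psi)<\infty$, dominated convergence gives
\begin{equation}
\lim_{\snr\to\infty}\snr^{m\delta}\Pout
=\mu^\delta\sum_{|\Uc|=\delta}\int\ind\{I_\Uc(\vv)\le R\}\prod_{b\in\Uc}v_b^{m-1}\,d\vv<\infty.
\label{eq:limit}
\end{equation}
Finally, choose $\Uc$ with $\nu(\Uc)>(1-r)n$. As $\vv\to0$ we have $I_j\to0$ whenever $\Ac_j\subseteq\Uc$, while $I_j\le MN$ for the other $j$. Hence $I_\Uc(\vv)<R$ near the origin, and the limit is positive.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Proposition \ref{prop:converse}}
\label{app:converse}

In both cases there is a set $\Tc$ such that the rows $\Xm_{\Tc^c}$ outside it are a function of at most $(r-\eta)BL$ constellation symbols, with $\eta>0$ independent of the scheme. For spread at most $N$, take the set of Proposition \ref{prop:count} with $t=\delta^\star(r)$, and $\eta=\phi_t-(1-r)$. For a grouping, take a minimizer in \eqref{eq:deltaG}, and $\eta=\nu(\Tc)/n-(1-r)$.

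Let $\epsilon=\frac12\eta M\ln2$, and fix a fading realization with $u_b\le\epsilon$ for all $b\in\Tc$. Let $W$ be the message. Data processing, the Gaussian bound on differential entropy and the power constraint give
\begin{align*}
I(W;\Ym)&\le H(\Xm_{\Tc^c})+I(W;\Ym_\Tc\,|\,\Xm_{\Tc^c})\\
&\le(r-\eta)MBL+\sum_{b\in\Tc}\sum_{i=1}^L\log_2\big(1+\epsilon\,\EE|x_{b,i}|^2\big)
\le(r-\eta/2)MBL.
\end{align*}
Since $rMBL\le\log_2|\Cc|\le MBL$, Fano's inequality shows that the conditional error probability $P$ satisfies $h_2(P)+PMBL\ge\eta MBL/2$, where $h_2$ is the binary entropy. Dividing by $BL\ge1$ yields $h_2(P)+PM\ge\eta M/2$. Hence $P\ge P_0$ for some $P_0>0$ that depends only on $\eta$ and $M$. By \eqref{eq:density}, for $\snr\ge1$,
\[
P_e(\snr)\ge P_0\Pr(u_1\le\epsilon)^{|\Tc|}
\ge P_0\Big(\frac{\mu\,\epsilon^me^{-m\epsilon}}{m}\Big)^{|\Tc|}\snr^{-m|\Tc|}.
\]

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
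\section{Proof of Proposition \ref{prop:achievability}}
\label{app:achievability}

We use only that the Reed-Solomon code is linear and that any $n-\rho$ coordinates determine a codeword.

(a) The receiver computes the set $\Fc$ of Lemma \ref{lemma:split} and erases those coordinates. It detects each vector of the remaining $n-\rho$ coordinates by minimum distance, and recovers the codeword from the decisions. Each decision is wrong with probability at most $(q-1)e^{-\kappa u_{(\delta)}}$. The conditional error probability is therefore at most $\ell\omega(\uv)$. As $\omega$ is nonincreasing, Lemma \ref{lemma:integral} gives $P_e(\snr)\le LJ(\omega)\,\snr^{-m\delta}$.

(b) Draw the labelings $\pi=(\pi_1,\dotsc,\pi_n)$ independently and uniformly. Let $P_\pi(\uv)$ be the conditional ML error probability, and $\overline P(\uv)$ its mean over $\pi$.

Suppose that two Reed-Solomon codewords differ exactly on the set $\Dc$. For each $j\in\Dc$, their labels form a uniform ordered pair of distinct elements of $(\Sc^N)^\ell$. The Bhattacharyya coefficients of all ordered pairs sum to $(q\beta_j)^\ell$, and the $Q$ equal pairs contribute $Q$. By independence, the mean pairwise error probability is at most
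\[
\prod_{j\in\Dc}\frac{(q\beta_j)^\ell-Q}{Q(Q-1)}=\prod_{j\in\Dc}\frac{\beta_j^\ell-1}{Q-1}.
\]
The support $\Dc$ of a nonzero codeword has $|\Dc|>\rho$. At most $(Q-1)^{|\Dc|-\rho}$ codewords have this support, since such a word is determined by its $n-|\Dc|$ zeros and by $|\Dc|-\rho$ fixed coordinates in $\Dc$. Also, $|\Dc|>\rho$ implies $\Dc\not\subseteq\Fc$. The union bound and Lemma \ref{lemma:split} now give
\begin{align}
\overline P(\uv)&\le(Q-1)^{-\rho}\sum_{\Dc\not\subseteq\Fc}\ \prod_{j\in\Dc}(\beta_j^\ell-1)\notag\\
&=(Q-1)^{-\rho}\prod_{j\in\Fc}\beta_j^\ell\,\Big(\prod_{j\notin\Fc}\beta_j^\ell-1\Big)\notag\\
&\le\Big(\frac{Q}{Q-1}\Big)^{\rho}e^{-\ell\xi}\big(e^{\ell\omega}-1\big).
\label{eq:key}
\end{align}
The first factor in \eqref{eq:key} is below $3$, because $\rho\le n-1\le Q-1$. If $\omega\le\xi$, convexity of the exponential gives $e^{\ell\omega}-1\le\frac{\omega}{\xi}(e^{\ell\xi}-1)$, and so $\overline P\le3\omega/\xi$. If $\omega>\xi$, we use $\overline P\le1$. In both cases
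\[
\overline P(\uv)\le3\psi(\uv),
\]
and the right-hand side no longer depends on $\ell$.

By Tonelli's theorem, the mean of $J(P_\pi)$ over $\pi$ is $J(\overline P)\le3J(\psi)$. Choose labelings with $J(P_\pi)\le3J(\psi)$. Since $P_\pi$ is nonincreasing, Lemma \ref{lemma:integral} gives $P_e(\snr)\le3J(\psi)\,\snr^{-m\delta}$ for all $\snr>0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Proposition \ref{prop:short}}
\label{app:short}

Draw $g$ independent uniform orderings of the blocks, and cut each into $B/N$ consecutive groups, so that $n=gB/N$. Fix $\Tc$ with $|\Tc|=t$. Any $k$ given groups of one ordering all lie in $\Tc$ with probability $\prod_{i=0}^{kN-1}\frac{t-i}{B-i}$ if $kN\le t$, and with probability zero otherwise. The factors are nonincreasing in $i$, so this probability is at most $\phi_t^k$. Expanding the product below, we find for $s>0$ that
\[
\EE\,e^{s\nu(\Tc)}=\EE\prod_{j=1}^n\big(1+(e^s-1)\ind\{\Ac_j\subseteq\Tc\}\big)
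\le\big(1+(e^s-1)\phi_t\big)^n\le e^{n(s\phi_t+s^2/8)},
\]
where the last step is Hoeffding's lemma. Markov's inequality with $s=4\epsilon$ gives
\[
\Pr\big(\nu(\Tc)>n(\phi_t+\epsilon)\big)\le e^{-2n\epsilon^2}\le e^{-B}.
\]
There are $2^B<e^B$ sets $\Tc$, so some outcome satisfies $\nu(\Tc)\le n(\phi_{|\Tc|}+\epsilon)$ for all of them. For this grouping, $|\Tc|<\delta^\star(r+\epsilon)$ implies $\phi_{|\Tc|}\le1-r-\epsilon$, and hence $\nu(\Tc)\le(1-r)n$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{th:mimo}}
\label{app:mimo}

In this appendix $q=2^{MN\nT}$, and $\Delta$ is the minimum sum of ranks of a scheme.

{\em Converse.} There are $k=BL/N$ sets of columns, and we regard $\Cc$ as a code of length $k$ with at least $q^{rk}$ words over an alphabet of size $q$. Let $\Vc_j$ be the set of blocks met by the $j$-th set of columns, so that $|\Vc_j|\le N$, and let $\nu(\Tc)=|\{j:\Vc_j\subseteq\Tc\}|$. If $\nu(\Tc)>(1-r)k$, two codewords agree in all coordinates $j$ with $\Vc_j\not\subseteq\Tc$, and so $\Delta\le\nT|\Tc|$. The mean of $\nu(\Tc)$ over sets of size $t+1$ is at least $k\phi_{t+1}>(1-r)k$. Hence $\Delta\le\nT(t+1)$.

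Suppose now that $\phi_t=1-r$. Since $0<r<1$, we have $N\le t<B$. If some set of size $t$ has $\nu(\Tc)>(1-r)k$, then $\Delta\le\nT t$ and we are done. Assume that there is no such set. The mean of $\nu(\Tc)$ over sets of size $t$ is at least $k\phi_t=(1-r)k$, and by \eqref{eq:differences} it is strictly larger if some $|\Vc_j|<N$. It follows that $|\Vc_j|=N$ for all $j$, and that $\nu(\Tc)=(1-r)k$ for all sets of size $t$.

Choose $\Tc$ of size $t$ containing exactly $N-1$ blocks of $\Vc_1$, which is possible as $N\le t\le B-1$. There are $rk-1$ coordinates $j\ne1$ with $\Vc_j\not\subseteq\Tc$, so two distinct codewords agree in all of them. Outside $\Tc$, their transmitted matrices differ in at most one column. Thus $\Delta\le\nT t+1$.

{\em Achievability.} Repeat the complete grouping to obtain a list $(\Ac_1,\dotsc,\Ac_n)$ with $n$ so large that
\begin{equation}
\phi_i+\frac{B\nT}{n}\le1-r\qquad\text{for every $i$ with }\phi_i<1-r.
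\label{eq:nlarge}
\end{equation}
Use a Reed-Solomon code of length $n$ and redundancy $\lfloor(1-r)n\rfloor$ over a field of size $q^\ell\ge n$. Map each coordinate, by any fixed bijection, to $\ell$ vectors of $\Sc^{N\nT}$. Multiply each of the $n\ell$ vectors by its own unitary matrix, and cut the result into $N$ columns. For coordinate $j$, send one column in each block of $\Ac_j$.

Draw the unitary matrices independently from the Haar measure. Consider two codewords that differ on $\Dc$, and let $w_b=|\{j\in\Dc:b\in\Ac_j\}|$. For each $j\in\Dc$, select one vector in which the two codewords differ. The rotated differences are independent and uniform on spheres. In block $b$ they supply $w_b$ independent, almost surely nonzero columns with unitarily invariant distributions. Hence, almost surely,
\begin{equation}
{\rm rank}(\Xm_b-\Xm_b')\ge\min\{\nT,w_b\},\qquad b=1,\dotsc,B.
\label{eq:rank}
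\end{equation}
There are finitely many pairs of codewords, so we can fix matrices for which \eqref{eq:rank} holds for all pairs.

For a given pair, let $\Tc=\{b:w_b\ge\nT\}$. Every $j\in\Dc$ either has $\Ac_j\subseteq\Tc$ or is counted by some $w_b$ with $b\notin\Tc$. Therefore
\begin{equation}
(1-r)n<|\Dc|\le n\phi_{|\Tc|}+\sum_{b\notin\Tc}w_b\le n\phi_{|\Tc|}+B\nT.
\label{eq:support}
\end{equation}
By \eqref{eq:nlarge}, this implies $\phi_{|\Tc|}\ge1-r$. If $|\Tc|\ge t+1$, then by \eqref{eq:rank} the sum of ranks is at least $\nT(t+1)$. This is the only possibility when $\phi_t<1-r$. When $\phi_t=1-r$, we have $\phi_{t-1}<\phi_t$, and the only other possibility is $|\Tc|=t$. In that case \eqref{eq:support} shows that $w_b\ge1$ for some $b\notin\Tc$, and the sum of ranks is at least $\nT t+1$. The rank criterion completes the proof.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\newpage
\end{document}
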